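\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\dist}{\operatorname{dist}}

\title{A Short Proof of the Rate of Convergence of Thresholded Wirtinger Flow for Noisy Sparse Phase Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Cai, Li and Ma states that thresholded Wirtinger flow estimates a $k$-sparse vector in $\R^p$ at the optimal rate from $m\gtrsim k^2\log(mp)$ noisy quadratic Gaussian measurements. We give a short proof whose main probabilistic tool is the scalar Bernstein inequality. At this sample size, the empirical fourth-moment tensor on the support of the signal is close to its mean. The gradient is therefore close to an explicit cubic polynomial, and contraction follows from the triangle inequality. The printed statement needs three amendments in extreme ranges of the parameters. We show by counterexamples that two are unavoidable. The third restores a probability term to the form that the original proof gives.
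\end{abstract}

\section{Introduction}

Sparse phase retrieval is the problem of estimating a vector $x\in\R^p$ with $k$ nonzero coordinates, up to sign, from the observations
\begin{equation}\label{eq:model}
y_j=(a_j'x)^2+\eps_j,\qquad j=1,\dots,m.
\end{equation}
Here the $a_j$ are known sensing vectors and the $\eps_j$ are errors. The model describes instruments that record intensities but not phases.

For dense signals without noise, Cand\`es, Li and Soltanolkotabi \cite{CLS} proved that gradient descent from a spectral starting point, called Wirtinger flow, converges linearly. For sparse signals with noise, Lecu\'e and Mendelson \cite{LM} obtained a minimax lower bound and nearly matched it by empirical risk minimization. Cai, Li and Ma \cite{CLM} reached the optimal rate with a fast algorithm, by thresholding each step of Wirtinger flow. Later work treats misspecified links \cite{Yang}, mirror descent \cite{WR}, hard thresholding pursuit \cite{HTP} and approximately sparse signals \cite{CM}. These papers study other algorithms, and we know of no shorter proof of the theorem in \cite{CLM} than the original one.

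That proof has thirteen lemmas. It uses tail bounds of Bentkus and of Laurent and Massart, Gaussian comparison and concentration for two operator norms, a matrix concentration result from \cite{CLS}, and the sin-theta theorem. It then derives contraction from separate curvature and smoothness estimates.

The present paper replaces these steps by one observation. The initialization already requires $m\gtrsim k^2$, and with so many samples \emph{all} empirical fourth moments on the support of $x$ are uniformly close to the Gaussian ones. This single estimate controls the spectral matrix, the gradient and the size of the threshold. It follows from Bernstein's inequality after a truncation, and the same inequality handles the noise and the selection of coordinates. We keep one idea from \cite{CLM}: the iterates are compared with an oracle sequence that sees only the columns in the support.

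For $S\subset\{1,\dots,p\}$, let $\R^S$ be the space of vectors in $\R^p$ that vanish outside $S$, and let $v_S$ be the projection of $v$ onto it. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_q$ for the $\ell_q$ norm, and $\dist(z,x)=\min(\|z-x\|,\|z+x\|)$. The matrix with rows $a_j'$ is $A$, and its columns indexed by $S$ form $A_S$.

Section \ref{sec:method} recalls the algorithm. Section \ref{sec:theory} states the theorem and compares it with the printed version, and Section \ref{sec:discussion} discusses related arguments. The proof occupies Section \ref{sec:proof}, with the deviation inequality in Appendix \ref{app:prelim}. Appendix \ref{app:counter} contains the counterexamples and is not needed for the proof.

\section{Methodology}\label{sec:method}

The procedure is that of \cite{CLM}, without changes. Throughout,
\[
L=\log(mp),\qquad \phi^2=\frac1m\sum_{j=1}^m y_j .
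\]

\subsection{Thresholded Wirtinger flow}

Let $f(z)=\frac1{4m}\sum_j((a_j'z)^2-y_j)^2$. Its gradient and the threshold level are both expressed through the weights $w_j(z)=((a_j'z)^2-y_j)\,a_j'z$:
\begin{equation}\label{eq:grad}
\nabla f(z)=\frac1m\sum_{j=1}^m w_j(z)\,a_j,\qquad
\tau(z)=\frac{\sqrt{\beta L}}{m}\,\|w(z)\| .
\end{equation}
Let $\T_\tau$ be any measurable thresholding rule with
\begin{equation}\label{eq:thr}
\T_\tau(u)=0\ \text{ for }|u|\le\tau,\qquad |\T_\tau(u)-u|\le\tau\ \text{ for all }u\in\R,
\end{equation}
applied coordinatewise. Soft and hard thresholding are examples. With step size $\eta=\mu/\phi^2$, the iteration is
\begin{equation}\label{eq:iter}
\wh x^{(n+1)}=\T_{\eta\tau(\wh x^{(n)})}\bigl(\wh x^{(n)}-\eta\nabla f(\wh x^{(n)})\bigr).
\end{equation}

\subsection{Initialization}

The starting point comes from diagonal thresholding, in the manner of Johnstone and Lu \cite{JL}. Put
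\begin{equation}\label{eq:init}
W=\frac1m\sum_{j=1}^m y_ja_ja_j',\qquad I_l=W_{ll},\qquad
\wh S_0=\bigl\{l:\ I_l-\phi^2>\alpha\phi^2\sqrt{L/m}\bigr\}.
\end{equation}
Let $\wh v\in\R^{\wh S_0}$ be a unit leading eigenvector of the principal submatrix of $W$ on $\wh S_0$, chosen by a fixed measurable rule. Set $\wh x^{(0)}=\phi\,\wh v$. If $\phi^2\le0$ or $\wh S_0$ is empty, all iterates are set to zero.

\section{Theory}\label{sec:theory}

Assume that the $a_j$ are i.i.d.\ $\mathcal N(0,\mathrm{Id}_p)$ and that $x$ has exactly $k\ge1$ nonzero coordinates. The errors are centered, independent of one another and of $A$, and sub-exponential, with
\[
\sigma=\max_j\ \sup_{q\ge1}\ q^{-1}(\E|\eps_j|^q)^{1/q}<\infty .
\]

\begin{theorem}\label{thm:main}
There are absolute constants $K,C,C_0$ for which the following holds. Let $\beta=4$, $\alpha=K(1+\sigma/\|x\|^2)$ and $0<\mu\le1/5$. Suppose that
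\begin{align}
m&\ge C\Bigl(1+\frac{\sigma^2}{\|x\|^4}\Bigr)k^2\log(mp),\label{eq:H1}\\
m&\ge(\log m)^2\log(mp).\label{eq:H2}
\end{align}
Then for every $t\ge1$, with probability at least $1-\frac5m-\frac{t}{m^2p}$,
\begin{equation}\label{eq:main}
\dist(\wh x^{(n)},x)\le\frac16\Bigl(1-\frac\mu4\Bigr)^n\|x\|
+C_0\frac{\sigma}{\|x\|}\sqrt{\frac{k\log(mp)}{m}}\qquad\text{for all }n\le t .
\end{equation}
\end{theorem}

Any larger $K$ also works, with $C$ depending on $K$. In the noiseless case the iterates converge linearly. With noise, logarithmically many steps of constant size reach the second term of \eqref{eq:main}. This term has the order of the lower bound in \cite{LM} when $m\le p^{c}$ and $k\le p^{1-c'}$ for constants $c,c'>0$.

Theorem 3.1 of \cite{CLM}, in the arXiv version, assumes only \eqref{eq:H1} and $\mu\le\mu_0$ for an absolute constant $\mu_0$. It asserts that
\begin{equation}\label{eq:printed}
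\P\Bigl(\dist(\wh x^{(t)},x)>\frac16\Bigl(1-\frac\mu{16}\Bigr)^t\|x\|
+C_0\frac{\sigma}{\|x\|}\sqrt{\frac{k\log p}{m}}\Bigr)\le\frac{46}m+\frac{10}{e^k}+\frac t{mp^2}.
\end{equation}
Theorem \ref{thm:main} improves the contraction factor, makes $\mu_0$ explicit and removes the term $10e^{-k}$. It also makes three amendments.

\begin{enumerate}
\item \emph{The rate contains $\log(mp)$ instead of $\log p$.} The two are equivalent when $m\le p^c$. The threshold is defined with $\log(mp)$, but the proof of \cite[Lemma 6.4]{CLM} computes with $\log p$. Proposition \ref{prop:counter}(i) shows that the printed rate is false in general.

\item \emph{Condition \eqref{eq:H2} is added.} It follows from \eqref{eq:H1} when $k\ge\log m$, and for large $m$ it can fail only if $p$ is nearly exponential in $m$. A condition of this kind is used without mention in \cite[(6.4)--(6.5)]{CLM}. Proposition \ref{prop:counter}(ii) shows that \eqref{eq:H2} cannot be relaxed by more than a constant factor.

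\item \emph{The last probability term is $t/(m^2p)$ instead of $t/(mp^2)$.} The proof of \cite[Lemma 6.5]{CLM} loses $1/(m^2p)$ per step, as ours does, and the exponents are interchanged when these losses are summed. We read this as a misprint. Our probability bound implies the printed one whenever $m\ge p$ or $t\le41mp$. For $p>m$ and $t>41mp$ we do not prove the printed term, and neither does the argument in \cite{CLM}. With $\beta=6$ our proof gives the smaller term $t/(m^3p^2)$ for all $t$.
\end{enumerate}

In particular, \eqref{eq:printed} holds exactly as printed under \eqref{eq:H1} and \eqref{eq:H2} when $m\le p^c$ and $t\le 41mp$, with $C_0$ depending on $c$.

\begin{proposition}\label{prop:counter}
Let $k=5$ and $\|x\|=1$, fix any constants $K,C,C_0$, and let $m\to\infty$. In both cases below, \eqref{eq:H1} holds for large $m$.
\begin{enumerate}
\item[(i)] Let $p=5$ and $\eps_j\sim\mathcal N(0,1)$, let $\T$ be soft thresholding, and fix $\mu\in(0,1)$. For large $m$, \eqref{eq:printed} fails at $t=\lceil\sqrt m\,\rceil$ or at the next integer.
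\item[(ii)] Let $\sigma=0$ and $m/(\log m)^2\ll\log p\ll m$. Then $\dist(\wh x^{(0)},x)\to\sqrt2$ in probability. For large $m$, \eqref{eq:printed} fails at $t=1$ once $\mu>0$ is small enough.
\end{enumerate}
\end{proposition}

\section{Discussion}\label{sec:discussion}

The uniform approximation of fourth moments is not new. Results of this type go back to Gu\'edon and Rudelson \cite{GR} and Adamczak et al.\ \cite{ALPT}, and sharp forms are in \cite{ACS}. We need only a fixed small accuracy, for which truncation and a net suffice, so none of these results is invoked. Fougereux, Josz and Li \cite{FJL} use a tensor criterion to study the landscape of dense phase retrieval. Treating an empirical iteration as a perturbation of a contracting population iteration is also a familiar device \cite{BWY}, and the invertibility condition of \cite{CM} is in the same spirit. Our contribution is to see that these simple tools already suffice for thresholded Wirtinger flow under its own sample size condition.

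The method does not extend below $m\asymp k^2$. If $S$ is the support of $x$, a single sample contributes about $k^2/m$ to the empirical fourth moment in the direction of its own vector $a_{jS}$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Divide $x$ and the iterates by $\|x\|$, and divide $y$ and $\eps$ by $\|x\|^2$. The rescaled thresholding rule still satisfies \eqref{eq:thr}, so we may assume $\|x\|=1$. We may also assume $m\ge6$, since otherwise there is nothing to prove. Let $S$ be the support of $x$, and put
\[
\delta=\frac1{300},\qquad \kappa=k+\log m,\qquad
\gamma=(1+\sigma)\sqrt{L/m},\qquad \nu=\sigma\sqrt{kL/m}.
\]
The symbol $\lesssim$ hides absolute constants that depend on neither $K$ nor $C$. We choose $K$ first and $C$ last.

By \eqref{eq:H1}, $m\ge Ck^2$ and $\nu\le k\gamma\le\sqrt{2/C}$. Multiplying \eqref{eq:H1} by \eqref{eq:H2} gives $kL\log m\le m/\sqrt C$. Hence
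\begin{equation}\label{eq:small}
\nu,\quad k\gamma,\quad \kappa^2/m,\quad k\kappa L/m
\quad\text{are as small as we wish when $C$ is large.}
\end{equation}
In particular, we may assume $\kappa(\log m)^2\le m$.

For $u_1,u_2,u_3\in\R^S$ define
\[
M(u_1,u_2,u_3)=\frac1m\sum_{j=1}^m(a_j'u_1)(a_j'u_2)(a_j'u_3)\,a_{jS},\qquad
N=\frac1m\sum_{j=1}^m\eps_j\,a_{jS}a_{jS}' .
\]
By the formula for Gaussian fourth moments, the mean of $M$ is
\[
M_0(u_1,u_2,u_3)=(u_1'u_2)u_3+(u_1'u_3)u_2+(u_2'u_3)u_1 .
\]

\begin{lemma}\label{lem:event}
There are an absolute constant $c_1$ and an event $E$ with $\P(E)\ge1-5/m$ on which:
\begin{enumerate}
\item[(a)] $\max_j\|a_{jS}\|^2\le9\kappa$ and $\|\eps\|_4\le c_1\sigma m^{1/4}$;
\item[(b)] $\|(M-M_0)(u_1,u_2,u_3)\|\le\delta\|u_1\|\|u_2\|\|u_3\|$ for all $u_1,u_2,u_3\in\R^S$;
\item[(c)] $\|N\|\le c_1\nu$;
\item[(d)] $|\phi^2-1|\le c_1\gamma$, and $|I_l-1-2x_l^2|\le c_1\gamma$ for all $l\le p$.
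\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:product}, which applies to variables satisfying $\E|\xi|^q\le q^q$ for $q=1,2,\dots$. This moment condition holds for $1$ and for $\eps_j/\sigma$ (read as $0$ if $\sigma=0$). It holds for any product of two possibly dependent standard normal variables, because $(2q-1)!!\le q^q$. It also holds for the convex combination $y_j/(1+\sigma)$ of $(a_j'x)^2$ and $\eps_j/\sigma$.

We have $\P(\|a_{jS}\|^2>9\kappa)\le e^{-9\kappa/4}\,\E e^{\|a_{jS}\|^2/4}=2^{k/2}e^{-9\kappa/4}\le m^{-2}$. Together with the first claim of Lemma \ref{lem:product}, this shows that outside an event of probability $3/m$,
\begin{equation}\label{eq:bounded}
\|a_{jS}\|^2\le9\kappa,\qquad |\eps_j|\le9\sigma\log m,\qquad |y_j|\le9(1+\sigma)\log m\qquad\text{for all }j .
\end{equation}
By Chebyshev's inequality, $\frac1m\sum_j\eps_j^4\le(4\sigma)^4+(8\sigma)^4$ outside an event of probability $1/m$. This proves (a).

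Take a $1/8$-net of the unit sphere of $\R^S$ with at most $17^k$ points \cite[Lemma 5.2]{V}. Replacing the arguments one at a time by their nearest net points changes a multilinear form of order at most $4$ by at most half of its norm. So the norm is at most twice the largest absolute value on the net. We now apply Lemma \ref{lem:product} with the following choices, where the $u_i$ range over the net and $l$ over $1,\dots,p$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|cccc|c}
 & $\xi_j$ & $\zeta_j$ & $B$ & $s$ & deviation $\lesssim$\\ \hline
(b) & $(a_j'u_1)(a_j'u_2)$ & $(a_j'u_3)(a_j'u_4)$ & $9\kappa$ & $12\kappa$ & $\sqrt{\kappa/m}+\kappa^2/m$\\
(c) & $\eps_j/\sigma$ & $(a_j'u_1)(a_j'u_2)$ & $9\log m$ & $12\kappa$ & $\sqrt{\kappa/m}+\kappa(\log m)/m$\\
(d) & $y_j/(1+\sigma)$ & $1$ or $a_{jl}^2$ & $9\log m$ & $2L$ & $\sqrt{L/m}+L(\log m)/m$
\end{tabular}
\end{center}
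In each row, \eqref{eq:bounded} gives $\max_j|\xi_j|\le B$. Since $17^4<e^{12}$, the exceptional probabilities add up to at most
\[
4\cdot17^{4k}e^{-12\kappa}+2(p+1)e^{-2L}\le4m^{-12}+4m^{-2}\le1/m .
\]
The first row gives (b), by \eqref{eq:small}. In the second row the means vanish, and the deviation is $\lesssim\sqrt{\kappa/m}$ because $\kappa(\log m)^2\le m$. As $\kappa\le2kL$, this gives (c). In the third row the deviation is $\lesssim\sqrt{L/m}$ by \eqref{eq:H2}. Since $\E y_j=1$ and $\E y_ja_{jl}^2=1+2x_l^2$, this gives (d).
\end{proof}

Fix $K\ge4c_1$, and take $C$ so large that $Kk\gamma\le\delta$. On $E$ we then have $|\phi^2-1|\le\delta$ and $\|N\|\le\delta$. The next two lemmas are deterministic consequences of (a)--(d).

\begin{lemma}\label{lem:init}
On $E$, we have $\wh S_0\subset S$ and $\dist(\wh x^{(0)},x)\le1/6$.
\end{lemma}

\begin{proof}
A coordinate is selected when $I_l-\phi^2>K\gamma\phi^2$, and (d) gives $|I_l-\phi^2-2x_l^2|\le K\gamma/2$. So no coordinate outside $S$ is selected, and every unselected coordinate has $x_l^2\le K\gamma$. Consequently $\|x_{\wh S_0}\|^2\ge1-Kk\gamma\ge1-\delta$.

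For a unit vector $u\in\R^S$ we have $u'Wu=u'M(x,x,u)+u'Nu$, and therefore
\[
|u'Wu-1-2(x'u)^2|\le2\delta .
\]
The vector $\wh v$ maximizes $u'Wu$ over unit vectors of $\R^{\wh S_0}$. Comparing it with $x_{\wh S_0}/\|x_{\wh S_0}\|$ gives $(x'\wh v)^2\ge\|x_{\wh S_0}\|^2-2\delta\ge1-3\delta$. Hence
\[
\dist(\wh x^{(0)},x)^2=\phi^2+1-2\phi|x'\wh v|\le2+\delta-2(1-3\delta)=7\delta<1/36 .\qedhere
\]
\end{proof}

Following \cite{CLM}, define the oracle step $\psi:\R^S\to\R^S$ by
\[
\psi(z)=\T_{\eta\tau(z)}\bigl(z-\eta\nabla f(z)_S\bigr).
\]

\begin{lemma}\label{lem:step}
There is an absolute constant $c_2$ such that, on $E$, every $z\in\R^S$ with $\|z-x\|\le1/6$ satisfies
\[
\|\psi(z)-x\|\le(1-\mu/4)\|z-x\|+c_2\mu\nu .
\]
The same holds with $-x$ in place of $x$.
\end{lemma}

\begin{proof}
The data and the statements (a)--(d) do not change when $x$ is replaced by $-x$, so it suffices to treat $x$. Let $h=z-x$, and note that $\|z\|\le7/6$ and $\|z+x\|\le13/6$. Factoring the difference of squares gives
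\begin{equation}\label{eq:w}
w_j(z)=(a_j'h)\bigl(a_j'(z+x)\bigr)(a_j'z)-\eps_j\,a_j'z .
\end{equation}

\emph{The gradient.} By \eqref{eq:w}, $\nabla f(z)_S=M(h,z+x,z)-Nz$. With $H=2\,\mathrm{Id}+4xx'$, expanding $M_0$ gives
\[
M_0(h,z+x,z)=Hh+6(x'h)h+3\|h\|^2z .
\]
So by (b) and (c),
\begin{equation}\label{eq:linear}
\|\nabla f(z)_S-Hh\|\le\Bigl(1+\frac7{12}+3\delta\Bigr)\|h\|+2c_1\nu\le1.6\,\|h\|+2c_1\nu .
\end{equation}

\emph{The threshold.} By (b), $\|Au\|_4^4=m\,u'M(u,u,u)\le4m\|u\|^4$ for all $u\in\R^S$. By (a), $\|Az\|_\infty\lesssim\sqrt\kappa$. Applying the Cauchy--Schwarz inequality to each term of \eqref{eq:w},
\[
\|w(z)\|\le\|Ah\|_4\|A(z+x)\|_4\|Az\|_\infty+\|\eps\|_4\|Az\|_4\lesssim\sqrt m\,\bigl(\sqrt\kappa\,\|h\|+\sigma\bigr).
\]
Thus $\sqrt k\,\tau(z)\lesssim\sqrt{k\kappa L/m}\,\|h\|+\nu$. By \eqref{eq:small} there is an absolute constant $c_3$ with
\begin{equation}\label{eq:tau}
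\sqrt k\,\tau(z)\le0.1\,\|h\|+c_3\nu .
\end{equation}

\emph{Conclusion.} Thresholding moves at most $k$ coordinates, each by at most $\eta\tau(z)$. The eigenvalues of $H$ lie in $\{2,6\}$ and $\eta\le\mu/(1-\delta)\le1/4$, so $\|\mathrm{Id}-\eta H\|\le1-2\eta$. By \eqref{eq:linear} and \eqref{eq:tau},
\begin{align*}
\|\psi(z)-x\|&\le\|h-\eta Hh\|+\eta\|\nabla f(z)_S-Hh\|+\eta\sqrt k\,\tau(z)\\
&\le(1-0.3\,\eta)\|h\|+(2c_1+c_3)\eta\nu .
\end{align*}
The lemma follows because $5\mu/6\le\eta\le2\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $z^{(0)}$ be the starting point computed with $\wh S_0\cap S$ in place of $\wh S_0$, and let $z^{(n+1)}=\psi(z^{(n)})$. As before, the sequence is zero if $\phi^2\le0$ or $\wh S_0\cap S$ is empty. Each $z^{(n)}$ lies in $\R^S$ and is a function of $(A_S,\eps)$. Hence $w(z^{(n)})$ is also a function of $(A_S,\eps)$.

On $E$, Lemma \ref{lem:init} gives $z^{(0)}=\wh x^{(0)}$ and $\|z^{(0)}-x_*\|\le1/6$ for some $x_*\in\{x,-x\}$. By \eqref{eq:small} we may assume $4c_2\nu\le1/6$. Lemma \ref{lem:step} then shows that $\psi$ maps the ball of radius $1/6$ around $x_*$ in $\R^S$ into itself. By induction,
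\begin{equation}\label{eq:oracle}
\|z^{(n)}-x_*\|\le\frac16(1-\mu/4)^n+4c_2\nu\qquad\text{for all }n\ge0 .
\end{equation}

It remains to identify the two sequences. Let $l\notin S$. Column $l$ of $A$ is independent of $(A_S,\eps)$. So by \eqref{eq:grad}, conditionally on $(A_S,\eps)$, the coordinate $\nabla f(z^{(n)})_l$ is centered normal with variance $\tau(z^{(n)})^2/(\beta L)$. It exceeds $\tau(z^{(n)})$ in absolute value with probability at most $e^{-\beta L/2}=(mp)^{-2}$. Therefore, outside an event of probability $t/(m^2p)$,
\[
|\nabla f(z^{(n)})_l|\le\tau(z^{(n)})\qquad\text{for all }l\notin S\text{ and }n<t .
\]
When this holds, step \eqref{eq:iter} applied to $z^{(n)}$ sets every coordinate outside $S$ to zero, and so returns $\psi(z^{(n)})$. If $E$ also holds, induction gives $\wh x^{(n)}=z^{(n)}$ for all $n\le t$. Then \eqref{eq:oracle} is \eqref{eq:main} with $C_0=4c_2$.
\end{proof}

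\appendix
\section{Preliminaries and supporting lemmas}\label{app:prelim}

\begin{lemma}[Bernstein's inequality; {\cite[Theorem 2.10]{BLM}}]\label{lem:bernstein}
Let $X_1,\dots,X_m$ be independent, and suppose that $v,b>0$ satisfy $\sum_j\E|X_j|^q\le\frac12q!\,v\,b^{q-2}$ for all integers $q\ge2$. Then for every $s>0$,
\[
\P\Bigl(\Bigl|\sum_j(X_j-\E X_j)\Bigr|\ge\sqrt{2vs}+bs\Bigr)\le2e^{-s}.
\]
\end{lemma}

\begin{lemma}\label{lem:product}
Let $(\xi_j,\zeta_j)$, $j=1,\dots,m$, be independent pairs with $m\ge3$. The two entries of a pair may be dependent. Suppose that $\E|\xi_j|^q\le q^q$ and $\E|\zeta_j|^q\le q^q$ for all integers $q\ge1$, and let $B\ge9\log m$. Then $\P(|\xi_j|>B)\le m^{-2}$, and for every $s\ge1$,
\[
\P\Bigl(\max_j|\xi_j|\le B\ \text{ and }\ \Bigl|\frac1m\sum_j(\xi_j\zeta_j-\E\xi_j\zeta_j)\Bigr|>60\sqrt{\frac sm}+\frac{6Bs}m\Bigr)\le2e^{-s}.
\]
\end{lemma}

\begin{proof}
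With $q=\lceil2\log m\rceil\le B/3$, Markov's inequality gives $\P(|\xi_j|>B)\le3^{-q}\le m^{-2}$.

Let $X_j=\xi_j\zeta_j\mathbf 1\{|\xi_j|\le B\}$, so that $X_j=\xi_j\zeta_j$ on the event in question. By H\"older's inequality,
\[
|\E X_j-\E\xi_j\zeta_j|\le(\E\xi_j^4)^{1/4}(\E\zeta_j^4)^{1/4}\,\P(|\xi_j|>B)^{1/2}\le16/m .
\]
For $q\ge2$, the Cauchy--Schwarz inequality and $q^q\le e^qq!$ give
\[
\E|X_j|^q\le B^{q-2}\,\E\,\xi_j^2|\zeta_j|^q\le16B^{q-2}(2q)^q\le\tfrac12q!\,(128e^2)(2eB)^{q-2}.
\]
Apply Lemma \ref{lem:bernstein} with $v=128e^2m$ and $b=2eB$, and note that $16e+16<60$.
\end{proof}

\section{Proof of Proposition \ref{prop:counter}}\label{app:counter}

\paragraph{(i) The bias of soft thresholding.}
Suppose that \eqref{eq:printed} holds at both $t=\lceil\sqrt m\,\rceil$ and $t+1$ for infinitely many $m$. Then, for some constant $R$, both $\wh x^{(t)}$ and $\wh x^{(t+1)}$ lie within $R/\sqrt m$ of $\{x,-x\}$ with probability at least $1-20e^{-5}-o(1)$. This exceeds $4/5$ for large $m$.

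The dimension is fixed, so $f(z)$ and $\|w(z)\|^2/m$ are polynomials in $z$ whose coefficients converge in probability. At $z=\pm x$, the second polynomial tends to $\E\,\eps_1^2(a_1'x)^2=1$. Also $\nabla f(\pm x)=O_P(m^{-1/2})$, being an average of i.i.d.\ centered vectors. Hence, uniformly over $z$ within $R/\sqrt m$ of $\{x,-x\}$,
\[
\nabla f(z)=O_P(m^{-1/2}),\qquad \eta\,\tau(z)=(2\mu+o_P(1))\sqrt{L/m}.
\]
Soft thresholding maps $|u|$ to $(|u|-\eta\tau)_+$, and $x_1\ne0$. So on the event above,
\[
|\wh x^{(t+1)}_1|\le|x_1|+O_P(m^{-1/2})-(2\mu+o_P(1))\sqrt{L/m}.
\]
Since $L\to\infty$, this contradicts $|\wh x^{(t+1)}_1|\ge|x_1|-R/\sqrt m$. \qed

\paragraph{(ii) False selections caused by the largest observation.}
Let $S$ be the support of $x$. The $y_j$ are i.i.d.\ $\chi^2_1$; let $y_i$ be the largest. With probability tending to one,
\[
y_i\ge\log m,\qquad \phi^2\le2,\qquad \sum_jy_j^2\le4m,\qquad \sum_{l\in S}I_l\le k+3 .
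\]
Condition on a value of $A_S$ with these properties. Call $l\notin S$ \emph{bad} if
\[
a_{il}^2\ge\log p\qquad\text{and}\qquad\sum_{j\ne i}y_j(a_{jl}^2-1)\ge-4\sqrt m .
\]
These two events are independent. The first has probability $p^{-1/2+o(1)}$, and the second has probability at least $1/2$ by Chebyshev's inequality. Distinct columns are independent, so with probability tending to one at least $p^{1/3}$ coordinates are bad.

Because $\log p\gg m/(\log m)^2$, a bad coordinate satisfies
\[
I_l-\phi^2\ge\frac{(\log p-1)\log m-4\sqrt m}{m}\gg\sqrt{L/m},
\]
and so belongs to $\wh S_0$. Every summand of $W$ is positive semidefinite. Hence the largest eigenvalue $\lambda$ of its submatrix on $\wh S_0$ satisfies
\[
\lambda\ge\frac{y_i\|a_{i\wh S_0}\|^2}{m}\ge\frac{p^{1/3}}m\to\infty,\qquad
\lambda\,(x'\wh v)^2\le x_{\wh S_0}'Wx_{\wh S_0}\le\sum_{l\in S}I_l\le k+3 .
\]
Thus $x'\wh v\to0$ in probability. Since $\phi\to1$, we get $\dist(\wh x^{(0)},x)\to\sqrt2$.

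For fixed data, \eqref{eq:thr} shows that $\wh x^{(1)}\to\wh x^{(0)}$ as $\mu\to0$. So for large $m$ and small enough $\mu$, the left side of \eqref{eq:printed} at $t=1$ exceeds $1/2$. The right side is $10e^{-5}+o(1)$. \qed

\end{document}
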